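# THE INEQUALITY $K_XL\ge 2q(X)-4$ FOR QUASI-POLARIZED SURFACES VIA HOLOMORPHIC 1-FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a nef and big divisor on a smooth complex projective surface $X$ with $\kappa(X)\ge0$. Fukuma conjectured that $K_XL\ge 2q(X)-4$ and proved four main theorems in this direction. We give short proofs of all four, including the cases of equality. The argument also gives a stronger result: the conjecture holds whenever $h^0(L)>0$.

## § 0. Introduction

A *quasi-polarized surface* is a pair $(X,L)$ consisting of a smooth complex projective surface and a nef and big divisor. It is *$L$-minimal* if $LE>0$ for every $(-1)$-curve $E$. We write
$$q(X)=h^1(\mathcal O_X),\qquad g(L)=1+\tfrac12(K_X+L)L,\qquad m=g(L)-q(X).$$
The following problem was posed in [Fk].

**Conjecture (Fukuma).** *If $\kappa(X)\ge0$, then $K_XL\ge 2q(X)-4$. Equivalently, $L^2\le 2m+2$.*

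We prove three theorems about a quasi-polarized surface $(X,L)$. In them $F$ and $B$ are smooth curves, and $\equiv$ is numerical equivalence.

**Main Theorem 1.** *If $\kappa(X)=0$ or $1$, then $K_XL\ge 2q(X)-4$. An $L$-minimal pair attaining equality is of one of two kinds:*

1. *$X$ is an Abelian surface, and $L$ is arbitrary;*
2. *$X\cong F\times B$ with $g(F)=1$ and $g(B)\ge2$, and $L\equiv B+(m+1)F$.*

(See Theorem 2.1.)

**Main Theorem 2.** *If $\kappa(X)=2$ and $h^0(L)\ge2$, then $K_XL\ge 2q(X)-2$. An $L$-minimal pair attaining equality has $X\cong F\times B$ with $g(F)=2$ and $g(B)\ge2$, and $L\equiv B+2F$.*

(See Theorem 3.2.)

**Main Theorem 3.** *If $\kappa(X)=2$ and $h^0(L)\ge1$, then $K_XL\ge 2q(X)-4$, that is, $L^2\le 2m+2$.*

(See Corollary 5.2.)

The first two statements are Main Theorems 1 and 2 of [Fk]. The third contains both Main Theorems 3 and 4 of [Fk]. For $h^0(L)=1$, Fukuma proves the conjecture outside a class $(\star)$ of divisors, which includes all irreducible curves of positive self-intersection. For that class he proves $L^2\le 4m+4$ on minimal surfaces. Main Theorem 3 removes the exception and halves this bound.

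The proofs in [Fk] use a long analysis of weighted graphs attached to embedded resolutions, a Reider-type theorem on $k$-very ampleness, Debarre's inequalities, Bombieri's finiteness theorem, and an earlier structure theorem for $h^0(L)\ge2$. We need none of these. Beyond textbook material we quote only Arakelov's theorem, which [Fk] also uses. For Main Theorem 3 we take a minimal set of components of $L$ that supports a divisor of positive square. If there are several components, the adjunction formula gives the bound (§ 4). If there is one, Clifford's theorem gives it (§ 5).

Several ingredients come from earlier work.

- The reduction to minimal surfaces, the inequality in § 2, and the estimate in case (B) of Theorem 3.2 follow [Fk]. So does the use of a minimal configuration in § 4 (Claims 4.23 and 4.24 there). Summing the geometric genera of its components is what lets us avoid blowing up.
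- Lemma 1.5 and Step 1 of Proposition 3.1 are due to Xiao [X] and to Mendes Lopes, Pardini and Pirola [MPP2, § 4]. The latter paper is the closest to our § 5. It shows that $h^0(K_X|_C)\ge q(X)-1$ for a curve $C$ that generates the Albanese variety and is not contained in the ramification locus of the Albanese map. To treat curves in that locus, we replace $\Omega^1_X$ by a subsheaf.
- Lemma 1.4 is classical (compare [MPP1, § 4.1]). Lemma 1.6 is a special case of a result of Debarre and Fahlaoui [DF] (see also [AH]).

We include proofs of all of these.

## § 1. Preliminaries

We write $q=q(X)$. A *fibration* $f:X\to B$ is a morphism with connected fibers onto a smooth curve. We denote a general fiber by $F$, and put $g=g(F)$, $b=g(B)$ and $K_{X/B}=K_X-f^*K_B$. A surface has *maximal Albanese dimension* if its global 1-forms generate $\Omega^1_X$ at a general point.

**Facts 1.1.** We use the following standard results (see [BHPV] for (1) and (2)).

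1. (Hodge index theorem.) If $D^2>0$, $DN=0$ and $N\not\equiv0$, then $N^2<0$. In particular $LN>0$ if $L$ is nef and big and $N\not\equiv0$ is nef.
2. Let $X$ be minimal with $\kappa(X)\ge0$. Then $K_X$ is nef. If $\kappa(X)=0$, then $K_X\equiv0$ and $q\le2$, with $q=2$ exactly for Abelian surfaces. If $\kappa(X)=1$, then $X$ has a fibration with $g=1$. If $\kappa(X)=2$, then $\chi(\mathcal O_X)>0$ and every fibration has $g\ge2$.
3. For a fibration of such a surface, $K_{X/B}$ is nef. For $g\ge2$ this is Arakelov's theorem (see [Be]). For $g=1$ the canonical bundle formula gives $K_{X/B}\equiv\delta F$ with $\delta\in\mathbb Q$, $\delta\ge0$.

**Lemma 1.2.** *It suffices to prove the Main Theorems for minimal $X$.*

*Proof.* Let $\mu:X\to X'$ be the map to the minimal model. Then $L'=\mu_*L$ is nef and big, $h^0(L')\ge h^0(L)$, and $q(X')=q$. We have $K_X=\mu^*K_{X'}+E$, where $E$ is effective and contains every exceptional curve. Thus
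$$K_XL=K_{X'}L'+EL\ge K_{X'}L'.$$
If $(X,L)$ is $L$-minimal and $X\neq X'$, then $E$ contains a $(-1)$-curve, so this inequality is strict. ∎

**Notation 1.3.** Let $C_1,\dots,C_n$ be irreducible curves on $X$, with normalizations $\Gamma_i$. Let $A$ be the quotient of $\operatorname{Alb}(X)$ by the sum of the images of the Jacobians $J(\Gamma_i)$, so that
$$\dim A\ge q-\sum g(\Gamma_i).$$
Let $h:X\to A$ be the induced map, and let $H$ be the pull-back of an ample divisor. Then $H$ is nef and $HC_i=0$ for all $i$. Since $h(X)$ generates $A$, we have $H\not\equiv0$ unless $A=0$.

If $n=1$ and $A=0$, then $H^0(\Omega^1_X)\to H^0(K_{\Gamma_1})$ is injective. So is its conjugate $H^1(\mathcal O_X)\to H^1(\mathcal O_{\Gamma_1})$.

**Lemma 1.4.**

1. *If $\bigcup C_i$ supports a divisor $D$ with $D^2>0$, then $A=0$. In particular $\sum g(\Gamma_i)\ge q$.*
2. *If $n=1$ and $C_1=F$ is a general fiber of a fibration, then $\dim A\le b$. In particular $q\le b+g$.*

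*Proof.* (1) Since $HD=0$ and $H^2\ge0$, the Hodge index theorem gives $H\equiv0$.

(2) Since $HF=0$, the map $h$ contracts every fiber and so factors through $B$. Hence $J(B)$ maps onto $A$. ∎

**Lemma 1.5.** *Let $E$ be a vector bundle of rank two on a smooth projective curve. Let $V\subset H^0(E)$ be a subspace that generates $E$ at a general point. Then the image of $\bigwedge^2V\to H^0(\det E)$ has dimension at least $\dim V-1$.*

*Proof.* Replacing $E$ by the subsheaf generated by $V$, we may assume that $V$ generates $E$ everywhere. The sections vanishing at a given point have codimension two in $V$, so a general $\alpha\in V$ vanishes nowhere. If $\alpha\wedge\beta=0$, then $\beta$ is the product of $\alpha$ and a regular function, which is constant. Thus $\beta\mapsto\alpha\wedge\beta$ has kernel $\mathbb C\alpha$. ∎

**Lemma 1.6.** *Let $\Gamma$ be a smooth projective curve of genus $g$, and let $T\subset\operatorname{Pic}^d(\Gamma)$ be a translate of an Abelian subvariety of dimension $t>0$. If every class in $T$ is effective, then $d\ge\min(2t,g)$.*

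*Proof.* Identify the cotangent spaces of $\operatorname{Pic}^d(\Gamma)$ with $H^0(K_\Gamma)$. The conormal space of $T$ is then a fixed subspace $W$ of dimension $g-t$. Let $u:\Gamma^d\to\operatorname{Pic}^d(\Gamma)$ be the sum map. Choose an irreducible subvariety $S\subset\Gamma^d$ with $u(S)=T$ and a general point $x=(x_1,\dots,x_d)\in S$. Put $D=\sum x_i$.

A form vanishing on $D$ annihilates the image of $du_x$. By generic smoothness this image contains the tangent space of $T$. Hence $H^0(K_\Gamma-D)\subset W$.

Since $\dim S\ge t$, the variety $S$ projects onto the product of some $t$ of the factors. So $D$ contains $t$ general points of $\Gamma$, and these impose $\min(t,\dim W)$ conditions on $W$. Therefore
$$g-d\le h^0(K_\Gamma-D)\le\max(g-2t,0).\qquad∎$$

**Lemma 1.7.** *Let $X$ be minimal with $\kappa(X)=2$, and not of maximal Albanese dimension. Then $K_XL\ge2q-1$ for every nef and big $L$.*

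*Proof.* We may assume $q\ge1$. The Albanese map then gives a fibration with $b=q$. Both $K_{X/B}$ and $F$ are nef and numerically nontrivial, so
$$K_XL=K_{X/B}L+(2q-2)FL\ge1+(2q-2).\qquad∎$$

The last lemma is needed only for the cases of equality.

**Lemma 1.8.** *Let $X$ be minimal with $\kappa(X)\ge1$, and let $f:X\to B$ be a fibration with $q=b+g$. Suppose that $f$ has a section $\Sigma$ with $K_{X/B}\Sigma=0$. Then $X\cong F\times B$ over $B$, and $\Sigma$ corresponds to $\{\mathrm{pt}\}\times B$.*

*Proof.* By adjunction $\Sigma^2=0$. Apply Notation 1.3 to $\Sigma$, so that $\dim A\ge g\ge1$. Since $H\Sigma=0$, the Hodge index theorem gives $H^2=0$. It also gives $HF>0$, because $(\Sigma+F)^2>0$.

Hence the Stein factorization of $h$ is a fibration $p:X\to G$ that contracts $\Sigma$ and maps $F$ onto $G$. As $g\ge g(G)\ge\dim A$, we have $g(G)=g$. Consider the generically finite morphism $\psi=(p,f):X\to G\times B$.

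If $g\ge2$, then $F\to G$ is an isomorphism by the Hurwitz formula. So $\psi$ is birational, and it is an isomorphism because $X$ is minimal.

If $g=1$, the ramification divisor of $\psi$ has class $K_{X/B}\equiv\delta F$, and $\delta=K_{X/B}\Sigma=0$. So $\psi$ is an unramified covering. It maps $\Sigma$ isomorphically onto $\{\mathrm{pt}\}\times B$, so the subgroup $\psi_*\pi_1(X)$ of $\pi_1(G)\times\pi_1(B)$ contains the second factor. Thus $X\cong G'\times B$ for a covering $G'$ of $G$.

In both cases the first projection contracts $\Sigma$, because $p$ does. ∎

## § 2. The case $\kappa(X)=0$ or $1$

**Theorem 2.1.** *Main Theorem 1 holds.*

*Proof.* By Lemma 1.2 we may assume that $X$ is minimal. For $\kappa(X)=0$ the assertion is contained in Facts 1.1(2).

Let $\kappa(X)=1$, and let $f:X\to B$ be an elliptic fibration. Since $K_XL>0$, the inequality is strict for $q\le2$. So let $q\ge3$. Then $b\ge q-1\ge2$ by Lemma 1.4(2), and
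$$K_XL=(\delta+2b-2)LF\ge2b-2\ge2q-4.$$

Equality forces $\delta=0$, $LF=1$ and $q=b+1$. By Riemann–Roch, a divisor of degree one on the generic fiber is linearly equivalent to a rational point. So $L$ is linearly equivalent to a section $\Sigma$ plus a divisor supported in fibers. Lemma 1.8 gives $X\cong F\times B$, and then $L\equiv B+kF$ for some $k$. Finally $2k=L^2=2m+2$. ∎

## § 3. The case $\kappa(X)=2$ and $h^0(L)\ge2$

We begin with pencils whose base is rational.

**Proposition 3.1.** *Let $X$ be of general type and of maximal Albanese dimension. Let $\pi:Y\to X$ be a birational morphism from a smooth surface, and let $F$ be a general fiber of a fibration $Y\to\mathbb P^1$. Then $\pi^*K_X\cdot F\ge2q-1$.*

*Proof.* By Lemma 1.4(2), the maps $H^0(\Omega^1_Y)\to H^0(K_F)$ and $H^1(\mathcal O_Y)\to H^1(\mathcal O_F)$ are injective.

(Step 1) We show that $g\ge2q-1$. In the exact sequence
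$$H^0(K_Y+F)\xrightarrow{\ r\ }H^0(K_F)\longrightarrow H^1(K_Y),$$
the second map is dual to $H^1(\mathcal O_Y)\to H^1(\mathcal O_F)$, so it is surjective. Thus $r$ has rank $g-q$.

By Lemma 1.5 applied to $\Omega^1_Y|_F$, the image of $H^0(K_Y)\to H^0(K_Y|_F)$ has dimension at least $q-1$. Multiplication by the section of $\mathcal O_Y(F)$ that defines another fiber embeds this image in the image of $r$. Hence $g-q\ge q-1$.

(Step 2) For $0\ne\eta\in\operatorname{Pic}^0(X)$ we have $h^2(K_X+\eta)=0$, so $h^0(K_X+\eta)\ge\chi(\mathcal O_X)>0$. Also $h^0(K_X)>0$, since $X$ has maximal Albanese dimension.

For any $\eta\in\operatorname{Pic}^0(X)$, write a member of $|\pi^*(K_X+\eta)|$ as $kF+D'$, where $D'$ is effective and does not contain $F$. Since $\mathcal O_F(F)$ is trivial, $\pi^*(K_X+\eta)|_F$ is the class of the effective divisor $D'|_F$.

As $\eta$ varies, these classes form a translate of an Abelian subvariety of $\operatorname{Pic}^0(F)$ of dimension $q$. Lemma 1.6 and Step 1 give
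$$\pi^*K_X\cdot F\ge\min(2q,g)\ge2q-1.\qquad∎$$

**Theorem 3.2.** *Main Theorem 2 holds.*

*Proof.* By Lemmas 1.2 and 1.7 we may assume that $X$ is minimal and of maximal Albanese dimension. Choose a pencil in $|L|$. Let $\pi:Y\to X$ be the minimal resolution of the rational map that it defines, and let $Y\xrightarrow{f}B\to\mathbb P^1$ be the Stein factorization. Then
$$\pi^*L\equiv aF+Z,\qquad a=\deg(B\to\mathbb P^1),\qquad Z\ge0.$$

(A) Suppose $b=0$. Since $K_X$ is nef, Proposition 3.1 gives $K_XL\ge\pi^*K_X\cdot F\ge2q-1$.

(B) Suppose $b\ge1$. Then $a\ge2$. Moreover $Y=X$, since otherwise the last exceptional curve would be a rational curve dominating $B$. By Facts 1.1 and Lemma 1.4(2),
$$\begin{aligned}K_XL&=a(2g-2)+K_{X/B}Z+(2b-2)LF\\&\ge 2(2g-2)+(2b-2)\\&=2(b+g)-2+2(g-2)\ \ge\ 2q-2.\end{aligned}$$

Now assume $K_XL=2q-2$. Then we are in case (B), and
$$a=g=2,\qquad q=b+g,\qquad K_{X/B}Z=0,\qquad (b-1)(LF-1)=0.$$
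Since $ZF=LF>0$, some component $\Sigma$ of $Z$ dominates $B$, and $K_{X/B}\Sigma=0$.

If $b=1$, then $K_X\Sigma=0$. The Hodge index theorem and adjunction then make $\Sigma$ rational, which is impossible. Hence $b\ge2$ and $LF=1$. So $\Sigma$ is a section and $Z-\Sigma$ is supported in fibers.

Lemma 1.8 gives $X\cong F\times B$, and then $L\equiv B+kF$ for some $k$. Finally $2k=K_{X/B}L=4$. ∎

## § 4. The case of a divisor without components of positive self-intersection

**Theorem 4.1.** *Suppose that $K_X$ is nef. Let $D$ be an effective divisor with $D^2>0$ whose irreducible components all have self-intersection at most $0$. Then $K_XD\ge2q-4$.*

*Proof.* Choose a minimal set $\{C_1,\dots,C_n\}$ of components of $D$ whose union supports a divisor of positive square. By hypothesis $n\ge2$, and by minimality the union is connected.

Number the curves so that $C_n$ is a leaf of a spanning tree of the dual graph. Then $\Delta=C_1+\dots+C_{n-1}$ is connected, so at least $n-2$ pairs of its components meet. By minimality,
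$$0\ge\Delta^2\ge\sum_{i<n}C_i^2+2(n-2).$$
Since $C_n^2\le0$, we get $-\sum_{i=1}^nC_i^2\ge2n-4$.

By Lemma 1.4(1), the normalizations $\Gamma_i$ satisfy $\sum g(\Gamma_i)\ge q$. The adjunction formula now gives
$$K_XD\ge\sum_{i=1}^nK_XC_i\ge\sum_{i=1}^n\bigl(2g(\Gamma_i)-2-C_i^2\bigr)\ge2q-2n+(2n-4)=2q-4.\qquad∎$$

## § 5. The case of an irreducible curve of positive self-intersection

**Theorem 5.1.** *Let $X$ be of maximal Albanese dimension, and let $C\subset X$ be an irreducible curve with $C^2>0$. Then $K_XC\ge2q-4$.*

*Proof.* Put $V=H^0(\Omega^1_X)$. Let $\mathcal E\subset\Omega^1_X$ be the double dual of the subsheaf generated by $V$. As $X$ is a smooth surface, $\mathcal E$ is locally free of rank two, and $V$ generates it outside a finite set. The inclusion in $\Omega^1_X$ gives $\det\mathcal E=\mathcal O_X(K_X-R)$ with $R\ge0$.

Let $\nu:\Gamma\to X$ be the normalization of $C$, and put $M=\nu^*\det\mathcal E$. Since $C$ is nef,
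$$K_XC\ge(K_X-R)C=\deg M.$$

By Lemma 1.4(1), we have $g(\Gamma)\ge q$, and the composite
$$V\to H^0(\nu^*\mathcal E)\to H^0(\nu^*\Omega^1_X)\to H^0(K_\Gamma)$$
is injective. So $V$ is a $q$-dimensional space of sections of $\nu^*\mathcal E$, and it generates this bundle at a general point. Lemma 1.5 gives $h^0(M)\ge q-1\ge1$.

If $h^1(M)>0$, Clifford's theorem gives $\deg M\ge2h^0(M)-2\ge2q-4$. If $h^1(M)=0$, Riemann–Roch gives $\deg M=h^0(M)+g(\Gamma)-1\ge2q-2$. ∎

**Corollary 5.2.** *Main Theorem 3 holds.*

*Proof.* By Lemmas 1.2 and 1.7 we may assume that $X$ is minimal and of maximal Albanese dimension. Take $D\in|L|$. If $D$ has a component $C$ with $C^2>0$, then $K_XD\ge K_XC\ge2q-4$ by Theorem 5.1. Otherwise Theorem 4.1 applies. ∎

In particular $0<L^2\le2m+2$, so $L^2\le4m+4$. This is the bound in Main Theorem 4 of [Fk].

*Remark 5.3.* Main Theorem 3 is sharp: take $X=F\times B$ with both genera at least $2$, and $L=F+B$. We do not prove the full Conjecture. The remaining case is that of a surface of general type and maximal Albanese dimension, with $L$ not numerically equivalent to an effective divisor.
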